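\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Det}{det}
\DeclareMathOperator{\diag}{diag}
\newcommand{\step}[2]{\medskip\noindent{\bf Step #1:} {\it #2}\par\smallskip\noindent}

\begin{document}

\title[A first-jump proof of the local time density formula]
{A first-jump proof of the density formula\\ for the local times of a Markov chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the formula of Brydges, van der
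Hofstad and K\"onig for the joint density of the local times of a
continuous-time Markov chain. The state space may be countably infinite, and
neither symmetry nor irreducibility is assumed. The tools are Cauchy's
theorem, the expansion of a determinant along a row, and the Markov property
at the first jump. No Gaussian integrals, integral transforms or spanning
trees are needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X_t)_{t\ge0}$ be a Markov chain with right-continuous paths on a finite
or countable set $\Lambda$. Its generator $A=(A_{x,y})_{x,y\in\Lambda}$ is
assumed conservative, that is, $A_{x,y}\ge0$ for $x\ne y$ and
$-A_{x,x}=\sum_{y\neq x}A_{x,y}<\infty$. We write $\P_a$ and $\E_a$ for
probability and expectation when $X_0=a$. The {\it local times} and the
{\it range} at time $T>0$ are
\begin{equation}
\ell_T(x)=\int_0^T\one_{\{X_s=x\}}\,\dd s\quad(x\in\Lambda),
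\qquad\qquad R_T=\{X_s\colon 0\le s\le T\}.
\end{equation}

Brydges, van der Hofstad and K\"onig \cite[Theorem~2.1]{BHK07} found the
density of $\ell_T$ on the event $\{R_T=R,\,X_T=b\}$. It is a cofactor of the
operator matrix $\partial_l-A$, applied to an integral $G_R(l)$ over a torus.
From this they obtained large deviation upper bounds that hold for arbitrary
measurable sets and functionals. Their proof starts from a complex Gaussian
integral and reaches the density through Fourier and Laplace transforms.

Here we check the formula directly. The argument has three parts.
\begin{enumerate}
\item $G_R$ is an average of the exponentials $\exp(\sum_x l_xv_x)$, where
$v_x=(Az)_x/z_x$. The matrix $\diag(v)-A$ sends $z$ to zero, and therefore
$\det(\partial_l-A)G_R=0$.
\item Expanding this determinant along the row of the starting point gives a
recursion for the proposed density.
\item The law of the local times obeys the same recursion, by conditioning on
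the first jump, and the recursion has only one solution.
\end{enumerate}

Section~\ref{sec-density} contains the theorem and its complete proof. Earlier
proofs, and the origins of the ideas used here, are described in
Section~\ref{sec-discussion}.

\section{Density of the local times}\label{sec-density}

Throughout, $R$ is a finite nonempty subset of $\Lambda$. We regard vectors in
$\R^R$ as functions on $\Lambda$ that vanish outside $R$, and $\one_a$ is the
unit vector at $a$. On $\{R_T=R\}$, the vector $\ell_T$ lies almost surely in
\[
\Mcal_T^+(R)=\Big\{l\in(0,\infty)^R\colon \sum_{x\in R}l_x=T\Big\}.
\]
Let $\sigma_T^R$ be Lebesgue measure on this simplex in the coordinates
$(l_x)_{x\in R\setminus\{c\}}$, for some $c\in R$; it is the unit mass if
$|R|=1$. The choice of $c$ is immaterial, since the changes of coordinates are
affine with determinant $\pm1$. This is the normalization
$\dd^Rl=\sigma^R_T(\dd l)\,\dd T$ of \cite{BHK07}.

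For a matrix $M$ with commuting entries, $\Det^R(M)$ is the determinant of
$(M_{x,y})_{x,y\in R}$. For $a,b\in R$, the cofactor $\Det^R_{ab}(M)$ is the
same determinant with row $b$ and column $a$ replaced by zeros, except for a
one in position $(b,a)$. It is the $(a,b)$-entry of the adjugate matrix. For
$b\notin R$ we put $\Det^R_{ab}(M)=0$. Finally, $\partial_l$ is the diagonal
matrix of the partial derivatives $\partial_{l_x}$. For $l\in(0,\infty)^R$,
define
\begin{align}
G_R(l)&=\int_{[0,2\pi]^R}
\exp\Big(\sum_{x,y\in R}A_{x,y}\sqrt{l_x}\sqrt{l_y}\,
\ee^{\ii(\theta_x-\theta_y)}\Big)\prod_{x\in R}\frac{\dd\theta_x}{2\pi},
\label{Gdef}\\
\rho^R_{ab}(l)&=\Det^R_{ab}(\partial_l-A)\,G_R(l).\label{rhodef}
\end{align}

\begin{theorem}[Brydges, van der Hofstad and K\"onig]\label{thm-main}
Let $R\subseteq\Lambda$ be finite and $a,b\in R$. For all $T>0$ and all
bounded measurable $F\colon\Mcal^+_T(R)\to\R$,
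\begin{equation}\label{main}
\E_a\big[F(\ell_T)\one_{\{X_T=b\}}\one_{\{R_T=R\}}\big]
=\int_{\Mcal^+_T(R)}F(l)\,\rho^R_{ab}(l)\,\sigma^R_T(\dd l).
\end{equation}
\end{theorem}

Two lemmas precede the proof. Neither of them uses that $A$ is a generator.

\begin{lemma}\label{lem-G}
The functions $G_R$ extend smoothly to $\R^R$, and the extensions satisfy
\begin{enumerate}
\item[(i)] $\Det^R(\partial_l-A)\,G_R=0$;
\item[(ii)] $G_R=G_{R\setminus\{a\}}$ on $\{l_a=0\}$, if $a\in R$ and $|R|\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $z\in(\C\setminus\{0\})^R$ and $x\in R$, put
\[
v_x(z)=\frac1{z_x}\sum_{y\in R}A_{x,y}z_y .
\]
The function $z\mapsto\exp(\sum_{x\in R}l_xv_x(z))$ is holomorphic. By
Cauchy's theorem, applied in one variable at a time, its mean over the torus
$\{|z_x|=r_x\text{ for all }x\}$ does not depend on the radii $r_x>0$. For
$l\in(0,\infty)^R$, the choice $z_x=\sqrt{l_x}\,\ee^{-\ii\theta_x}$ shows that
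this mean is \eqref{Gdef}. Hence
\begin{equation}\label{waves}
G_R(l)=\int\exp\Big(\sum_{x\in R}l_xv_x(z)\Big)\,\nu(\dd z),
\end{equation}
where $\nu$ is the uniform probability measure on the torus with all radii
equal to one. The right side is smooth on $\R^R$ and may be differentiated
under the integral sign.

(i) The operator $\Det^R(\partial_l-A)$ multiplies the integrand by
$\Det^R(\diag(v(z))-A)$. This determinant vanishes because, by the definition
of $v(z)$, the nonzero vector $z$ is in the kernel of the matrix.

(ii) Negative powers of $z_a$ occur only in $v_a(z)$. If $l_a=0$, the integrand
is therefore entire in $z_a$, and its mean over $|z_a|=1$ is its value at
$z_a=0$. That value is the integrand of \eqref{waves} for $R\setminus\{a\}$.
\end{proof}

From now on $\rho^R_{ab}$ is the smooth function on $\R^R$ given by
\eqref{rhodef} and \eqref{waves}.

\begin{lemma}\label{lem-rec}
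Let $|R|\ge2$, $a,b\in R$ and $R'=R\setminus\{a\}$. For $l\in(0,\infty)^R$,
\begin{equation}\label{rec}
\rho^R_{ab}(l)=\sum_{c\in R'}A_{a,c}\Big[
\ee^{A_{a,a}l_a}\rho^{R'}_{cb}(l-l_a\one_a)
+\int_0^{l_a}\ee^{A_{a,a}s}\rho^R_{cb}(l-s\one_a)\,\dd s\Big].
\end{equation}
\end{lemma}

\begin{proof}
The $(a,b)$-entry of the identity $M\operatorname{adj}(M)=\det(M)I$ for
$R\times R$ matrices is
\begin{equation}\label{cof1}
M_{a,a}\Det^R_{ab}(M)+\sum_{c\in R'}M_{a,c}\Det^R_{cb}(M)
=\delta_{a,b}\Det^R(M).
\end{equation}
Both sides are polynomials in the entries of $M$. The variable $M_{a,a}$ does
not occur in $\Det^R_{ab}(M)$. Its coefficient in $\Det^R(M)$ is
$\Det^{R'}(M)$, and its coefficient in $\Det^R_{cb}(M)$ is $\Det^{R'}_{cb}(M)$
(which is zero if $b=a$). Comparing the coefficients of $M_{a,a}$ in
\eqref{cof1} thus gives
\begin{equation}\label{cof2}
\Det^R_{ab}(M)+\sum_{c\in R'}M_{a,c}\Det^{R'}_{cb}(M)
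=\delta_{a,b}\Det^{R'}(M).
\end{equation}

Take $M=\partial_l-A$, whose entries commute, and apply both identities to
$G_R$. By Lemma~\ref{lem-G}(i), identity \eqref{cof1} becomes
\begin{equation}\label{ode}
(\partial_{l_a}-A_{a,a})\rho^R_{ab}=\sum_{c\in R'}A_{a,c}\,\rho^R_{cb}.
\end{equation}
No term of \eqref{cof2} contains $\partial_{l_a}$. On $\{l_a=0\}$,
Lemma~\ref{lem-G}(ii) therefore lets us replace $G_R$ by $G_{R'}$ in any of
these terms. Together with Lemma~\ref{lem-G}(i) for $R'$, this yields
\begin{equation}\label{initial}
\rho^R_{ab}=\sum_{c\in R'}A_{a,c}\,\rho^{R'}_{cb}\qquad\text{on }\{l_a=0\}.
\end{equation}
Now \eqref{ode} is a first-order linear differential equation in $l_a$ with
initial value \eqref{initial}, and \eqref{rec} is its solution by variation of
constants.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Fix $b\in\Lambda$. For $a\in R$, denote the left and right sides of
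\eqref{main} by $P^R_a(T,F)$ and $Q^R_a(T,F)$. Extending $F$ by zero, we may
take $F$ to be a bounded measurable function on $\R^\Lambda$, and we put
$F_{a,s}(l)=F(l+s\one_a)$.

We prove by induction on $|R|$ that $P^R_a=Q^R_a$ for all $a\in R$. Both vanish
if $b\notin R$. If $R=\{b\}$, both equal $\ee^{A_{b,b}T}F(T\one_b)$. So let
$|R|\ge2$ and $b\in R$. For $a\in R$ and $R'=R\setminus\{a\}$, consider the
equation
\begin{equation}\label{renewal}
U^R_a(T,F)=\sum_{c\in R'}A_{a,c}\int_0^T\ee^{A_{a,a}s}
\Big[U^{R'}_c(T-s,F_{a,s})+U^R_c(T-s,F_{a,s})\Big]\,\dd s.
\end{equation}

\step{1}{Equation \eqref{renewal} holds for $U=P$.}
Under $\P_a$, the first jump occurs in $\dd s$ and leads to $c\ne a$ with
probability $A_{a,c}\ee^{A_{a,a}s}\,\dd s$. Given $s$ and $c$, the path
$\widetilde X=X_{s+\cdot}$ has law $\P_c$. On $\{R_T=R\}$ we have $s<T$ and
$c\in R'$ almost surely. For such $s$ and $c$,
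\[
\ell_T=s\one_a+\widetilde\ell_{T-s},\qquad X_T=\widetilde X_{T-s},\qquad
R_T=\{a\}\cup\widetilde R_{T-s}.
\]
So $R_T=R$ if and only if $\widetilde R_{T-s}$ is $R'$ or $R$. These two cases
give the two terms in \eqref{renewal}.

\step{2}{Equation \eqref{renewal} holds for $U=Q$.}
Integrate \eqref{rec} against $F(l)\,\sigma_T^R(\dd l)$. In the summand indexed
by $c$, use the coordinates $(l_x)_{x\in R\setminus\{c\}}$, one of which is
$l_a$. In the first term, put $s=l_a$ and $m=l-s\one_a\in\Mcal^+_{T-s}(R')$, so
that $\sigma^R_T(\dd l)=\sigma^{R'}_{T-s}(\dd m)\,\dd s$. In the second term,
move the $s$-integral outside. For fixed $s\in(0,T)$, the translation
$m=l-s\one_a$ maps $\{l\in\Mcal_T^+(R)\colon l_a>s\}$ onto $\Mcal^+_{T-s}(R)$
and carries $\sigma^R_T$ to $\sigma^R_{T-s}$. In both terms $F(l)=F_{a,s}(m)$,
and \eqref{renewal} results.

\step{3}{The two solutions coincide.}
Put $D_a=P^R_a-Q^R_a$ and subtract the two versions of \eqref{renewal}. The
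terms with range $R'$ cancel by the induction hypothesis. Since $A_{a,a}\le0$,
we get
\begin{equation}\label{gronwall}
|D_a(T,F)|\le\sum_{c\in R\setminus\{a\}}A_{a,c}
\int_0^T|D_c(T-s,F_{a,s})|\,\dd s,\qquad a\in R.
\end{equation}
Fix $T_0>0$. The functions $\rho^R_{ab}$ are bounded on $[0,T_0]^R$, and
$\sigma^R_T$ has mass at most $T^{|R|-1}$. Hence there is $K<\infty$ such that
$|D_a(T,F)|\le K$ whenever $a\in R$, $T\le T_0$ and $|F|\le1$. Let
$q=\max_{a\in R}|A_{a,a}|$. Iterating \eqref{gronwall} $n$ times improves this
bound to $K(qT)^n/n!$, which tends to zero. Thus $D_a=0$ for all $a\in R$.
\end{proof}

\section{Discussion}\label{sec-discussion}

\subsection{Historical background}

The exact law of the occupation times of a finite chain was studied by Good
\cite{Goo61}. Theorem~\ref{thm-main} is due to \cite{BHK07} and grew out of
Luttinger's calculations with Grassmann variables \cite{Lut83}. The proof in
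\cite{BHK07} evaluates a non-Hermitian Gaussian integral by analytic
continuation and combines it with the Feynman--Kac formula and Cramer's rule.
It then passes to compactly supported test functions by Fourier representation,
integrates by parts, and removes the cutoff. A Laplace inversion in $T$, a
continuity argument and a change of measure from $\Lambda$ to $R$ complete it.
Of these steps, only Cramer's rule, in the form \eqref{cof1}, remains in
Section~\ref{sec-density}.

A combinatorial approach is taken by Huang, Kious, Sidoravicius and Tarr\`es
\cite{HKST18}, following \cite{KR00,MRT16}; see also Polettini \cite{Pol15}.
In \cite{HKST18} paths are counted through their last-exit trees, as in the
BEST theorem on Eulerian tours. This gives the joint law of the local times,
the edge crossings and the last-exit tree. The result is stated for symmetric
rates, although the counting does not depend on symmetry. It carries more
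information than Theorem~\ref{thm-main}. To arrive at \eqref{rhodef} from it,
however, one must still sum over the trees with the directed matrix-tree
theorem, sum over the crossing numbers, and identify the resulting series. The
proof above needs neither the count of paths nor the matrix-tree theorem. The
determinant enters only through the singularity of $\diag(v(z))-A$ and the
expansion \eqref{cof1}.

\subsection{Relation to earlier arguments}

The ingredients of our proof have the following sources. The change of radii
leading to \eqref{waves} is taken from the proof of
\cite[Proposition~2.5]{BHK07}, where it serves to rewrite the density once the
theorem is known. For tridiagonal generators, an equivalent form of
Lemma~\ref{lem-G}(i) is contained in Lemma~A.3 of the extended version of that
paper. There it is deduced from the theorem by setting one local time to zero;
we argue in the opposite direction. For positive $z$, the potential $Az/z$ and
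the relation $(A-\diag(Az/z))z=0$ are familiar from the work of Donsker and
Varadhan \cite{DV75}.

By \eqref{waves}, the derivative of $G_R$ of order $(n_x)_{x\in R}$ at the
origin is the coefficient of $\prod_xz_x^{n_x}$ in $\prod_x(Az)_x^{n_x}$. These
are the numbers in MacMahon's master theorem, and Lemma~\ref{lem-G} can be read
as a differential form of that theorem. A proof of the master theorem by
contour integration was given by Good \cite{Goo62}.

First-jump equations for occupation times are standard; see, for example,
\cite{KMN10}, where they are solved by transforms. Checking a cofactor formula
against a one-step recursion has a precedent in discrete time, namely
Billingsley's inductive proof \cite[Section~2]{Bil61} of Whittle's formula
\cite{Whi55} for transition counts. What we add is the observation that
Lemma~\ref{lem-G} has a direct proof of a few lines and supplies both the
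differential equation \eqref{ode} and the initial value \eqref{initial} that
the first jump requires. We are not aware of an earlier proof of
Theorem~\ref{thm-main} along these lines.

\end{document}
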